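# Singular perturbations with a noncompact fast variable: controllability suffices, sharp rates, and a counterexample to convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Siconolfi proved that the weak semilimits of the value functions of a slow–fast control problem, with fast variable in $\mathbb R^M$, are a subsolution and a supersolution of an effective equation. They assumed that the fast variable can move instantly in every direction, and conjectured that bounded-time controllability is enough. We prove the conjecture under plain controllability, with no bound on the time. We then give conditions for locally uniform convergence and determine the optimal rate for every Hölder exponent of the minimal time function. Finally, we show that under the original hypotheses alone the value functions can diverge on an open set.

## 1. Introduction

### 1.1 The problem

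Let $A$ be a compact control set. Let $f,g,\ell$ be continuous on $\mathbb R^N\times\mathbb R^M\times A$, and let $u_0$ be continuous on $\mathbb R^N\times\mathbb R^M$. Consider
$$\dot\xi=\varepsilon f(\xi,\eta,\alpha),\qquad \dot\eta=g(\xi,\eta,\alpha),\qquad(\xi,\eta)(0)=(x,y),\tag{1.1}$$
$$V^\varepsilon(x,y,t)=\inf_\alpha\Big\{\varepsilon\int_0^{t/\varepsilon}\ell(\xi,\eta,\alpha)\,ds+u_0\big(\xi(t/\varepsilon),\eta(t/\varepsilon)\big)\Big\}.$$
We call $s$ fast time and $\varepsilon s$ slow time. We write $B_R$ for the closed ball of radius $R$ about $0$. Throughout we assume hypotheses (H1), (H2), (H4), (H5) of [NS]:

* $f$ and $g$ are $L$-Lipschitz in $(x,y)$, uniformly in $a$, and $|f|\le Q$, where $L,Q>0$.
* $\ell\to+\infty$ as $|y|\to\infty$, uniformly for $a\in A$ and bounded $x$.
* $u_0$ is bounded below.

Put $H(x,y,p,q)=\max_a\{-p\cdot f-q\cdot g-\ell\}$. Let $\overline H(x,p)$ be the infimum of the numbers $b$ for which $H(x,y,p,Dw)=b$ has an upper semicontinuous viscosity subsolution on $\mathbb R^M$. The effective problem is
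$$V_t+\overline H(x,DV)=0,\qquad V(x,0)=\bar u_0(x):=\inf_yu_0(x,y).\tag{1.2}$$
We denote by $\overline V$ and $\underline V$ the upper and lower weak semilimits of $V^\varepsilon$ as $\varepsilon\to0$.

### 1.2 Previous results

Nguyen and Siconolfi also assume total controllability, their (H3):

**(TC)** For $(x,y)$ in any compact set, $\operatorname{co}g(x,y,A)$ contains a fixed ball $B_\nu$ with $\nu>0$.

Their main theorems [NS, Theorems 4.3 and 4.4] say that $\overline V$ is a subsolution and $\underline V$ a supersolution of the effective equation, and that
$$\limsup_{(x',t)\to(x,0^+)}\overline V(x',t)\le\bar u_0(x),\qquad\liminf_{(x',t)\to(x,0^+)}\underline V(x',t)\ge(\bar u_0)_\#(x).\tag{1.3}$$
Here the subscript $\#$ denotes the lower semicontinuous envelope. They leave bounded-time controllability open, and prove neither $\overline V=\underline V$ nor a rate.

For periodic fast variables, bounded-time controllability was treated by Alvarez and Bardi [AB1, AB2]. The memoir [AB2] also contains a periodic example of nonuniform convergence. Artstein and Gaitsgory [AG] characterize limit value functions as viscosity solutions, and Artstein [A] derives convergence from regularity properties of the limit problem.

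The closest quantitative results concern periodic homogenization of coercive equations:

* $O(\varepsilon^{1/3})$ in general [CI];
* $O(\varepsilon)$ for convex $H(x/\varepsilon,p)$ [TY];
* $O(\sqrt\varepsilon)$ for convex $H(x,x/\varepsilon,p)$ [HJ], extended to the Wasserstein space in [DEHZ].

For noncompact fast variables, [GM] obtains rates when the fast operator is uniformly elliptic. The paper [CM] states an $O(\varepsilon)$ rate for a class of smooth nonnegative Hamiltonians that are strictly convex in the momenta. That class is disjoint from ours, in which $H(x,y,0,0)\to-\infty$ as $|y|\to\infty$. I know of no earlier rate in the setting of [NS].

### 1.3 New results

We allow relaxed controls, which take values in the probability measures on $A$, and extend $f,g,\ell$ linearly. By the relaxation theorem this does not change $V^\varepsilon$.

An *$x$-trajectory* is a solution of $\dot\zeta=g(x,\zeta,\alpha)$ with $x$ frozen. An *$x$-loop* is a closed $x$-trajectory of positive duration. Let $\tau_x(y,z)$ be the least duration of an $x$-trajectory from $y$ to $z$. We use two conditions, where $0\le\gamma\le1$:

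**(C)** $\tau_x(y,z)<\infty$ for all $x,y,z$.

**(C$_\gamma$)** For every $R$, $\tau_x(y,z)\le C_R|y-z|^\gamma$ whenever $|x|,|y|,|z|\le R$.

Condition (C$_0$) is bounded-time controllability. Condition (TC) implies (C$_1$), by moving along segments. Smooth symmetric driftless systems satisfying Hörmander's condition of step $k$ satisfy (C$_{1/k}$). The double integrator $\dot y_1=y_2$, $\dot y_2=a\in[-1,1]$ satisfies (C) but not (TC).

**Theorem A (controllability suffices).** Assume (C). Then $\overline H$ is finite and continuous, and is convex and $Q$-Lipschitz in $p$. The semilimits are locally bounded, and are independent of $y$ for $t>0$. Moreover, $\overline V$ is a subsolution and $\underline V$ a supersolution of the effective equation, and (1.3) holds.

For convergence we use any one of the following conditions. In (S2) and (S3) the inequalities are required for all $y,a,a'$, with constants that are uniform for $x,x'$ in bounded sets.

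* **(S1)** For every $x$, the origin is interior to the convex hull of the mean values of $f$ over $x$-loops.
* **(S2)** $g$ is independent of $x$, and
$$|\ell(x,y,a)-\ell(x',y,a)|\le C|x-x'|(1+|\ell(x,y,a)|).\tag{1.4}$$
* **(S3)** (1.4) holds, $B_\nu\subset\operatorname{co}g(x,y,A)$ for some $\nu>0$, and $\ell(x,y,a')\le C(1+|\ell(x,y,a)|)$.

**Theorem B (convergence).** Assume (C) and one of (S1)–(S3). If $\bar u_0$ is continuous, then (1.2) has a unique continuous solution $V$, and $V^\varepsilon\to V$ locally uniformly on $\mathbb R^N\times\mathbb R^M\times(0,\infty)$. If $\bar u_0$ is locally Lipschitz, then $V$ is locally Lipschitz on $\mathbb R^N\times[0,\infty)$.

For rates we assume the following.

**(R)** $\ell$ and $u_0$ are locally Lipschitz in $(x,y)$, uniformly in $a$. For each $R$ there is $T_R\ge0$ such that, for $|x|,|y|\le R$, some $x$-trajectory of duration $T_R$ leads from $y$ to a minimizer of $u_0(x,\cdot)$.

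The second requirement is trivial if $u_0$ does not depend on $y$. Under (C$_\gamma$) with $\gamma>0$, it only asks for minimizers that are locally bounded in $x$. Indeed, arbitrarily short loops then give $0\in\operatorname{co}g(x,y,A)$, so the system can wait anywhere. Note that (R) makes $\bar u_0$ locally Lipschitz. Put
$$r_\gamma(\varepsilon)=\varepsilon^{\gamma/(1+\gamma)}\quad(0<\gamma\le1),\qquad r_0(\varepsilon)=1/|\log\varepsilon|.$$

**Theorem C (rates).** Assume (C$_\gamma$) and (R). Suppose that (1.2) has a locally Lipschitz solution $V$ on $\mathbb R^N\times[0,t_*)$. (By Theorem B, this holds with $t_*=\infty$ under any of (S1)–(S3).) Then for all $R$ and $t_1<t_*$ there is $C$ such that, for small $\varepsilon$,
$$|V^\varepsilon(x,y,t)-V(x,t)|\le C\,r_\gamma(\varepsilon)\qquad\text{for }|x|,|y|\le R,\quad C\varepsilon\le t\le t_1.$$
If $g$ is independent of $x$, then (C) may replace (C$_\gamma$), and the bound is $C\sqrt\varepsilon$.

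**Theorem D (the rates are sharp).** For every $\gamma\in[0,\frac12]\cup\{1\}$ there is a problem with $u_0=0$, satisfying (C$_\gamma$), (R) and (S1), such that
$$V^\varepsilon(0,0,1)-V(0,1)\ge c\,r_\gamma(\varepsilon)$$
for some $c>0$ and all small $\varepsilon$. For $\gamma=1$, the field $g$ is independent of $x$.

No exponent is missing here, because (C$_\gamma$) with $\gamma>\frac12$ implies (TC), hence (C$_1$). Indeed, if (TC) fails, there are $x,y$ and a unit vector $e$ with $e\cdot g(x,y,a)\le0$ for all $a$. Trajectories from $y$ then satisfy $e\cdot(\zeta(s)-y)\le Cs^2$ for small $s$, so $\tau_x(y,y+de)\ge c\sqrt d$ for small $d>0$.

**Theorem E (failure of convergence).** There is a problem satisfying all the hypotheses of [NS], with $u_0=0$ and $\ell$ locally Lipschitz, such that
$$\liminf_{\varepsilon\to0}V^\varepsilon(x,y,t)\le40<50\le\limsup_{\varepsilon\to0}V^\varepsilon(x,y,t)$$
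for all $y$ and all $(x,t)$ in a nonempty open set.

Thus the semilimits in Theorem A cannot be replaced by a limit, even under (TC). The solvability hypothesis in Theorem C cannot be dropped either.

The proofs do not use the results of [NS]. They borrow the following ideas:

* Mañé's description of the critical value by loops.
* Freezing the slow variable on time blocks, as in [G, Gr, HJ].
* Burago's curve cutting [Bu], used for homogenization rates in [TY].
* The role of the fundamental group in exact-time accessibility, due to Sussmann and Jurdjevic.
* Manià's example of the Lavrentiev phenomenon, which suggested Theorem E.

## 2. Consequences of controllability

An *$(x,\rho)$-trajectory* is a solution of $\dot\eta=g(\xi,\eta,\alpha)$, where $\xi$ is any continuous curve with $|\xi-x|\le\rho\le1$. Its *frozen copy* $\zeta$ is the $x$-trajectory with the same initial point and control. Gronwall's lemma gives
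$$|\xi(s)-x|+|\eta(s)-\zeta(s)|\le\rho e^{Ls}.\tag{2.1}$$

We use two standard facts freely. First, since $g$ grows at most linearly, trajectories of bounded duration that meet a given compact set lie in a common compact set, uniformly for bounded $x$. Second, relaxed $x$-trajectories on a bounded interval with a given initial point form a compact set. In particular $\tau_x$ is attained when finite.

**Lemma 2.1.** Assume (C) and fix $x$.

(a) $\tau_x$ is bounded on compact sets.

(b) Given $z$ and $\delta>0$, there is $T_0$ with the following property. For all $y\in B_1$ and $T\ge T_0$, some $x$-trajectory of duration exactly $T$ leads from $y$ to within $\delta$ of $z$.

*Proof.* (a) The closed sets $\{\tau_x(0,\cdot)\le n\}$ cover $\mathbb R^M$. By Baire's theorem, one of them contains a nonempty open set $O$. Given $z$, choose a control steering a point of $O$ to $z$. Its flow map is a homeomorphism, so it maps $O$ onto a neighbourhood of $z$. Hence $\tau_x(0,\cdot)$ is locally bounded. The same argument for $-g$ bounds $\tau_x(\cdot,0)$, and (a) follows.

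(b) Let $S$ be the additive semigroup of durations of loops based at $z$. It is nonempty by (C).

Suppose that $S\subset d\mathbb Z$ for some $d>0$. Define $\theta(y)\in\mathbb R/d\mathbb Z$ as the duration of any trajectory from $z$ to $y$. This is well defined, since two such trajectories can be closed by the same return path.

The map $\theta$ is continuous. If $y_n\to y$, part (a) gives trajectories from $z$ to $y_n$ with bounded durations. By compactness, every limit point of these durations is the duration of a trajectory from $z$ to $y$.

Since $\mathbb R^M$ is simply connected, $\theta$ has a continuous lift $\tilde\theta:\mathbb R^M\to\mathbb R$. Along a loop $\zeta$ based at $z$, the continuous function $\tilde\theta(\zeta(s))-s$ takes values in $d\mathbb Z$, so it is constant. The loop therefore has duration zero, a contradiction.

Thus the group $S-S$ is dense in $\mathbb R$. Given $\kappa>0$, choose $a,a+e\in S$ with $0<e<\kappa$. Then $S$ contains $na+je$ for $n\ge1$ and $0\le j\le n$. So every sufficiently large number lies in $S+[0,\kappa)$. Now steer $y$ to $z$ in bounded time, run a suitable loop, and use any control during the remaining time, which is less than $\kappa$. For small $\kappa$ this proves (b). ∎

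Part (b) uses the topology of $\mathbb R^M$. It fails for $\dot y=1$ on the circle.

## 3. The effective Hamiltonian

Assume (C), and set
$$c_p=\ell+p\cdot f,\qquad\lambda(x,p)=\inf_{x\text{-loops}}\frac1T\int_0^Tc_p(x,\zeta,\alpha)\,ds.$$
We will show that $\overline H=-\lambda$. On any time interval, the running cost $J=\varepsilon\int\ell\,ds$ and the slow displacement $\Delta$ of a solution of (1.1) satisfy
$$J+p\cdot\Delta=\varepsilon\int c_p(\xi,\eta,\alpha)\,ds.\tag{3.1}$$

Fix $P>0$ and a compact set $X\subset\mathbb R^N$ such that $\tau_x$ is bounded on compact sets, uniformly for $x\in X$. By Lemma 2.1(a), $X$ may be any single point. It may be any compact set if (C$_\gamma$) holds or $g$ is independent of $x$. In Lemmas 3.1 and 3.2, constants are uniform for $x\in X$ and $|p|\le P$.

On $X\times B_P$, the function $\lambda$ is bounded below because $c_p$ is. It is bounded above because there are loops of bounded duration through $0$. Choose a closed ball $K$ such that
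$$c_p(x',y,a)\ge\lambda(x,p)+1\qquad\text{for }y\notin K,\ x\in X,\ |x'-x|\le1,\ |p|\le P.\tag{3.2}$$
Define
$$w(y)=w_{x,p}(y)=\inf\int_0^T\big(c_p(x,\zeta,\alpha)-\lambda(x,p)\big)\,ds,$$
where the infimum is over all $T\ge0$ and all $x$-trajectories starting at $y$.

**Lemma 3.1.** We have $-C\le w\le0$, and $w=0$ outside a fixed ball $K'\supset K$. Every $x$-trajectory satisfies
$$w(\zeta(0))\le\int_0^T(c_p-\lambda)\,ds+w(\zeta(T)).\tag{3.3}$$
Under (C$_\gamma$), $|w(y)-w(z)|\le C|y-z|^\gamma$ for all $y,z$.

*Proof.* Taking $T=0$ gives $w\le0$, and concatenation gives (3.3).

A trajectory that misses $K$ has nonnegative integral. If a trajectory meets $K$, discard the parts before its first visit and after its last visit. By (3.2) this does not increase the integral. Close up what remains with a path of bounded duration. The closed path has nonnegative integral, by the definition of $\lambda$. Hence $w\ge-C$.

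From far enough away, reaching $K$ takes time greater than $C$, during which the integrand is at least $1$. So $w=0$ at such points.

Finally, (3.3) and (C$_\gamma$) give the Hölder bound on $K'+B_1$. It extends to $\mathbb R^M$ because $w$ is bounded and vanishes off $K'$. ∎

Write $m_\gamma(\rho)=\rho^\gamma$ for $\gamma>0$, and $m_0(\rho)=1/|\log\rho|$.

**Lemma 3.2.** There is a function $m$, with $m(\rho)\to0$ as $\rho\to0$, such that for small $\rho$ every $(x,\rho)$-trajectory satisfies
$$\int_0^Tc_p(\xi,\eta,\alpha)\,ds\ge\big(\lambda(x,p)-Cm(\rho)\big)T-C.\tag{3.4}$$
If $\ell$ is locally Lipschitz, one can take $m=m_\gamma$ under (C$_\gamma$), and $m=m_1$ if $g$ is independent of $x$.

*Proof.* We first truncate the cost. Let $K''$ be a ball containing all $x$-trajectories of duration at most $1$ that meet $K'$. Choose a constant $\Lambda$ that exceeds $\lambda$ and the values of $c_p$ on $K''$. Put $\tilde c=\min(c_p,\Lambda)$, where the minimum is taken after averaging over the relaxed control.

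Then (3.3) holds with $\tilde c$ in place of $c_p$. It suffices to check this for $T\le1$. If the trajectory meets $K'$, nothing has changed. Otherwise $w$ vanishes at both ends and $\tilde c\ge\lambda$.

Since $\tilde c$ is constant for large $|y|$, it has a modulus of continuity $\omega$ on $(X+B_1)\times\mathbb R^M$, uniformly in the control. If $\ell$ is locally Lipschitz, $\omega$ can be taken linear.

Cut $[0,T]$ into at most $1+T/\Theta$ blocks of length at most $\Theta$, and put $d=\rho e^{L\Theta}$. On each block, apply the truncated form of (3.3) to the frozen copy started at the beginning of that block. Using (2.1) and summing gives
$$\int_0^T(c_p-\lambda)\,ds\ge w(\eta(0))-w(\eta(T))-\omega(d)T-C(1+T/\Theta)d^\gamma.$$
The value $\gamma=0$ is always allowed here, because $w$ is bounded. Choose
$$\Theta=1\ \text{ if }\gamma>0,\qquad\Theta=\frac{|\log\rho|}{2L}\ \text{ if }\gamma=0.\tag{3.5}$$
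Then $d=e^L\rho$ or $d=\sqrt\rho$ respectively, and (3.4) follows.

If $g$ is independent of $x$, then $\eta$ equals its frozen copy. No cutting is needed, and the error is $\omega(\rho)T$. ∎

**Lemma 3.3 (returning controls).** Fix $x$, $p$, $\delta>0$ and $R\ge1$. There are $\rho>0$ and $T^*$ such that each $y\in B_R$ has a control of duration $T_y\in[1,T^*]$ with the following property. Every $(x,\rho)$-trajectory from $y$ with this control satisfies
$$\eta(T_y)\in B_1,\qquad\int_0^{T_y}c_p\,ds\le(\lambda(x,p)+\delta)T_y.$$

*Proof.* Choose a loop with mean cost less than $\lambda+\delta/3$. In the frozen system, steer $y$ to the loop, run it $n$ times, and steer to $0$. By Lemma 2.1(a), one large $n$ makes the duration at least $1$ and the mean cost at most $\lambda+2\delta/3$, for all $y\in B_R$. Now apply (2.1) with $\rho$ small. ∎

We record a consequence.

**Holding property.** Given a compact set $X_0$ and $R\ge1$, there is a compact set in which, for all small $\varepsilon$, the fast variable of (1.1) can be kept as long as $\xi\in X_0$, starting from any $y\in B_R$.

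To see this, cover $X_0$ by finitely many balls with centres $x_i$ and radii $\rho_i/2$, where $\rho_i$ comes from Lemma 3.3 with $p=0$ and $\delta=1$. Repeatedly apply the returning control of a ball that contains the current slow state.

**Proposition 3.4.** The function $\lambda$ is continuous, and is concave and $Q$-Lipschitz in $p$. Moreover $\overline H=-\lambda$.

*Proof.* The assertions about $p$ follow from the definition.

Applying (3.4) to an $x'$-loop repeated many times gives $\lambda(x',p)\ge\lambda(x,p)-Cm(\rho)$ for $|x'-x|\le\rho$. Conversely, for $x'$ near $x$, concatenating returning controls gives arbitrarily long $x'$-trajectories of mean cost at most $\lambda(x,p)+\delta$. Since $w_{x',p}$ is bounded below, $\lambda(x',p)\le\lambda(x,p)+\delta$. This proves continuity.

The function $w$ is upper semicontinuous, being an infimum of continuous functions. Applying (3.3) to constant controls and letting $T\to0$ shows that $w$ is a subsolution of $H=-\lambda$.

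Conversely, a subsolution $u$ of $H=b$ obeys the standard suboptimality principle (see [BCD]):
$$u(\zeta(0))\le\int_0^T(c_p+b)\,ds+u(\zeta(T)).$$
We recall why upper semicontinuity suffices. For a constant control, consider $\varphi(s)=\max_z\{u(z)-\kappa^{-1}e^{-2Ls}|z-\zeta(s)|^2\}$, with $z$ in a large ball. It satisfies $-\varphi'\le c_p+b+o(1)$ in the viscosity sense as $\kappa\to0$, which gives the inequality. General controls are approximated by piecewise constant ones.

Applied to loops, the principle gives $b\ge-\lambda$. ∎

## 4. Proof of Theorem A

Proposition 3.4 gives the assertions about $\overline H$. Since $f$ is bounded, the lower bounds on $\ell$ and $u_0$ bound $V^\varepsilon$ locally from below. The holding property bounds it locally from above for small $\varepsilon$.

**Independence of $y$.** Fix $x,y,z$ and $t>0$. Take a control steering $y$ to $z$ in time $T$ with $x$ frozen. Let $\Phi_\varepsilon$ be the time-$T$ flow map of (1.1) for this control. Then $\Phi_\varepsilon^{\pm1}\to\Phi_0^{\pm1}$ locally uniformly, and $\Phi_0(x,y)=(x,z)$. Near $(x,y,t)$, dynamic programming gives
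$$V^\varepsilon(x',y',t')\le C\varepsilon+V^\varepsilon(\Phi_\varepsilon(x',y'),t'-\varepsilon T).$$
So each semilimit at $(x,y,t)$ is at most the same semilimit at $(x,z,t)$. Exchanging $y$ and $z$ gives equality.

**Subsolution.** Let $\psi\in C^1$ touch $\overline V$ from above at $(x,t)$, with $t>0$, and put $p=D\psi(x,t)$. Choose $(\varepsilon_n,x_n,y_n,t_n)\to(0,x,0,t)$ with $V^{\varepsilon_n}(x_n,y_n,t_n)\to\overline V(x,t)$.

Fix $\delta>0$, take $\rho$ from Lemma 3.3, and let $h<\min(t,\rho/(2Q))$ be small and positive. From $(x_n,y_n)$, concatenate returning controls, and stop after the first one that ends beyond slow time $h$. The elapsed slow time tends to $h$, and the final fast state lies in $B_1$. Along a subsequence, the final slow state tends to some $x'$ with $|x'-x|\le Qh$. Dynamic programming and (3.1) give
$$\psi(x,t)\le(\lambda(x,p)+\delta)h-p\cdot(x'-x)+\psi(x',t-h).$$
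Divide by $h$, let $h\to0$, and then let $\delta\to0$. This gives $\psi_t(x,t)\le\lambda(x,p)$.

**Supersolution.** Let $\psi$ touch $\underline V$ from below at $(x,t)$, and put $p=D\psi(x,t)$. Choose a sequence as above realizing $\underline V(x,t)$, together with $1/n$-optimal trajectories. Their total running costs are bounded, and $\ell$ is uniformly bounded below along them.

Fix a small $h>0$. By coercivity of $\ell$, there are slow times $h_n\in[h/2,h]$ at which the fast states are bounded independently of $n$. Along a subsequence, $h_n\to h'$ and the states at these times converge to some $(x',y')$, with $|x'-x|\le Qh'$. Use (3.1), Lemma 3.2 with $\rho=2Qh$, and the fact that $\underline V$ does not depend on $y'$. We obtain
$$\psi(x,t)\ge\big(\lambda(x,p)-Cm(2Qh)\big)h'-p\cdot(x'-x)+\psi(x',t-h').$$
Dividing by $h'$ and letting $h\to0$ gives $\psi_t(x,t)\ge\lambda(x,p)$.

**Initial values.** The second inequality in (1.3) follows from
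$$V^\varepsilon(x',y,t)\ge-Ct+\inf_{|x''-x'|\le Qt}\bar u_0(x'').$$

For the first, fix $x$, $z$ and $\delta>0$. Take $T_0$ from Lemma 2.1(b), and $\rho,T^*$ from Lemma 3.3 with $p=0$ and $R=1$. Decrease $\rho$ so that $\rho e^{L(T_0+T^*)}\le\delta$.

Suppose $|x'-x|+Qt<\rho$, $y\in B_1$ and $t/\varepsilon\ge T_0$. Use returning controls until the remaining fast time lies in $[T_0,T_0+T^*]$. Then use the control of Lemma 2.1(b) for exactly that time. The trajectory stays in a compact set independent of $\varepsilon,x',y,t$. By (2.1),
$$V^\varepsilon(x',y,t)\le Ct+\max\{u_0(x'',z'):|x''-x|\le\delta,\ |z'-z|\le2\delta\}.$$
Take the upper semilimit, let $(x',t)\to(x,0^+)$, let $\delta\to0$, and take the infimum over $z$. ∎

## 5. Proof of Theorem B

We use two classical facts about $u_t+G(x,Du)=0$, where $G$ is continuous and $Q$-Lipschitz in $p$. See [BCD, Ba, S].

**Comparison on cones.** Let $u$ be an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution near the cone $\{(x',s):t_0\le s\le t,\ |x'-x|\le Q(t-s)\}$. The equations are required only for $s>t_0$. If one of $u,v$ is Lipschitz, then
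$$(u-v)(x,t)\le\max_{|x'-x|\le Q(t-t_0)}(u-v)(x',t_0).\tag{5.1}$$
Continuity of $G$ in $x$ suffices here. The Lipschitz bound keeps the gradients bounded when the variables are doubled, so $u-v$ is a subsolution of $z_t-Q|Dz|=0$. For that equation (5.1) is finite speed of propagation.

**Existence.** Suppose also that $G$ is bounded and uniformly continuous on each set $\mathbb R^N\times B_P$. Suppose that either $G\to\infty$ as $|p|\to\infty$ uniformly in $x$, or
$$|G(x,p)-G(x',p)|\le C|x-x'|(1+|p|).\tag{5.2}$$
Then every bounded Lipschitz initial datum has a solution that is Lipschitz on each strip $\mathbb R^N\times[0,T]$.

We check that $\overline H$ satisfies one of these two alternatives for $x$ in bounded sets.

Under (S1), finitely many loops give $\overline H(x,p)\ge c_x|p|-C_x$ with $c_x>0$. So $\overline H(x,p)>\overline H(x,0)+1$ for $p$ on some sphere about $0$. This inequality persists near $x$, and convexity gives locally uniform coercivity.

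Under (S2) or (S3), take an $x$-loop $(\zeta,\alpha)$ with mean cost at most $\lambda(x,p)+\delta$, where $\delta\le1$. The mean of $|\ell|$ along it is at most $C(1+|p|)$. Under (S2), it is also an $x'$-loop.

Under (S3), suppose that $\theta=L|x-x'|/\nu\in(0,\frac12]$. By measurable selection there is a relaxed control $\beta$ with
$$\theta g(x',\zeta,\beta)=(1-\theta)\big(g(x,\zeta,\alpha)-g(x',\zeta,\alpha)\big).$$
Then $g(x',\zeta,(1-\theta)\alpha+\theta\beta)=(1-\theta)\dot\zeta$. So $s\mapsto\zeta((1-\theta)s)$ is an $x'$-loop.

In both cases the hypotheses on $\ell$ show that the mean cost changes by at most $C|x-x'|(1+|p|)$. Letting $\delta\to0$ and exchanging $x$ and $x'$ gives (5.2) on bounded sets.

Now let $\varphi$ be locally Lipschitz, and let $\pi_R$ be the projection onto $B_R$. Solve the problem with Hamiltonian $\overline H(\pi_Rx,p)$ and datum $\varphi(\pi_Rx)$. By (5.1), the solutions for $R$ and for $R'>R$ agree on $\{|x|+Qt<R\}$. They therefore define a locally Lipschitz solution $W$ of the effective equation with datum $\varphi$.

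Suppose $\bar u_0$ is continuous. Choose such a $\varphi$ with $|\varphi-\bar u_0|\le\delta$. Give both semilimits the value $\bar u_0$ at $t=0$; by (1.3) they remain semicontinuous. Theorem A and (5.1) give
$$\overline V\le W+\delta\le\underline V+2\delta.$$
Hence $\overline V=\underline V$ is a continuous solution, and the convergence is locally uniform for $t>0$. Every continuous solution lies within $\delta$ of $W$, which proves uniqueness. If $\bar u_0$ is locally Lipschitz, take $\varphi=\bar u_0$. ∎

## 6. Proof of Theorem C

All slow states that occur lie in $X_0=B_{R+Qt_1}$. Put $X=X_0+B_1$. Let $P$ be a Lipschitz constant of $V$ on $X\times[0,t_2]$, for some $t_2\in(t_1,t_*)$. We apply Section 3 with these $X$ and $P$. Set
$$r=r_\gamma(\varepsilon),\qquad m=m_\gamma,\qquad h=\varepsilon/r,\qquad\rho=2Qh.$$
If $g$ is independent of $x$, use $r=\sqrt\varepsilon$ and $m=m_1$ instead. In every case, for small $\varepsilon$,
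$$\varepsilon=hr,\qquad h+m(\rho)\le Cr.\tag{6.1}$$

### Step 1. Loops in a fixed compact set suffice

Let $x\in X$ and $|p|\le P$. Consider an $x$-loop with mean cost $\mu<\lambda(x,p)+\frac12$. By (3.2), it meets $K$, and $c_p-\mu\ge\frac12$ outside $K$. Any two points of $K$ are joined by a path of bounded duration with $\int(c_p-\mu)\le C_1$, for a fixed $C_1>0$.

Replace every excursion from $K$ that lasts longer than $2C_1$ by such a path. There are finitely many replacements. Each strictly decreases $\int(c_p-\mu)$, which was initially zero. The result is therefore a loop of mean cost at most $\mu$. Each of its points is within bounded time of $K$, so it lies in a fixed ball $K^*$. We may assume $K^*\supset B_R$.

Let $\mathcal C_x\subset\mathbb R^{N+1}$ be the closed convex hull of the means of $(f,\ell)$ over $x$-loops in $K^*$. It is compact, and we have shown that
$$\lambda(x,p)=\min_{(v,l)\in\mathcal C_x}(l+p\cdot v)\qquad\text{for }|p|\le P.\tag{6.2}$$

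### Step 2. A one-step formula for $V$

We claim that, for $x\in X_0$ and $h\le t\le t_1$,
$$\Big|V(x,t)-\min_{(v,l)\in\mathcal C_x}\big[hl+V(x+hv,t-h)\big]\Big|\le Chr.\tag{6.3}$$

Lemma 3.2, applied to repeated loops, gives $|\lambda(x',p)-\lambda(x,p)|\le Cr$ for $|x'-x|\le\rho$ and $|p|\le P$. Put $G(p)=\max_{\mathcal C_x}(-l-p\cdot v)$. Spatial gradients of test functions for $V$ have norm at most $P$. So by (6.2), $-Cr\le V_t+G(DV)\le Cr$ in the viscosity sense where $|x'-x|<\rho$.

The minimum in (6.3) is the Hopf–Lax formula, evaluated at $(x,t)$, for the solution of $W_t+G(DW)=0$ that equals $V$ at time $t-h$. Hence (5.1) proves (6.3).

### Step 3. The lower bound

Consider any solution of (1.1) during a step of slow length $h$. Let $x$ be its initial slow state and $t$ the remaining time. By (3.1), (3.4) and (6.1),
$$J+p\cdot\Delta\ge h\lambda(x,p)-Chr\qquad\text{for all }|p|\le P.$$
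By (6.2) and the minimax theorem,
$$J+Chr\ge\max_{|p|\le P}\min_{\mathcal C_x}\big[hl+p\cdot(hv-\Delta)\big]=\min_{\mathcal C_x}\big[hl+P|hv-\Delta|\big].$$
Together with (6.3) and the Lipschitz bound on $V$, this gives
$$V(x,t)\le J+V(x+\Delta,t-h)+Chr.$$

Sum this over the at most $t_1/h$ full steps. On the remaining interval, which is shorter than $h$, the running cost is at least $-Ch$ and $V$ changes by at most $Ch$. Since $u_0\ge\bar u_0=V(\cdot,0)$, we obtain $V^\varepsilon\ge V-Cr$.

### Step 4. Realizing a mean value with few pieces

Put $n=N+2$.

*Claim.* For $(v,l)\in\mathcal C_x$ and $T>0$, there are at most $n$ $x$-trajectories in $K^*$, of total duration $T$, whose total integral of $(f,\ell)$ is within $1$ of $T(v,l)$.

By Carathéodory's theorem, some convex combination of $n$ loop means, with weights $\theta_i$, lies within $1/(2T)$ of $(v,l)$. Run the $i$-th loop periodically for time $\theta_i2^jT$. For large $j$, the total integral over these $n$ pieces is within $2^j$ of $2^jT(v,l)$.

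We use the Hobby–Rice theorem [HR]. Given $n$ integrable real functions on an interval, one can cut the interval at no more than $n$ points and divide the subintervals into two families, so that each function has equal integrals over the two families.

Lay the time intervals of our pieces end to end, and apply the theorem to the $n$ components of $(1,f,\ell)$. After cutting there are at most $2n$ pieces, so one family has at most $n$. That family carries half the duration and half the integral. Repeating this $j$ times proves the claim.

### Step 5. Following the pieces with the true system

Put $K_1=K^*+B_1$.

*Claim.* Let $x\in X_0$, $y\in K_1$ and $(v,l)\in\mathcal C_x$. For small $\varepsilon$, some solution of (1.1) from $(x,y)$, of slow duration $h'\le2h$, ends with its fast state in $K_1$ and satisfies
$$|h'-h|+|\Delta-hv|+|J-hl|\le Chr.\tag{6.4}$$

Take the pieces from Step 4 with $T=h/\varepsilon=1/r$. Cut them into at most $n+T/\Theta$ segments of duration at most $\Theta$, with $\Theta$ as in (3.5). For each segment in order, perform the following *round*:

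1. Apply the control that, in the frozen system, steers the current fast state to the start of the segment in minimal time.
2. Apply the control of the segment.

Let $T_1$ bound $\tau_x$ on $K_1\times K_1$ for $x\in X$. While the elapsed fast time is at most $2T$, we have $|\xi-x|\le\rho$. By (2.1), a round that starts in $K_1$ then stays within
$$d=\rho e^{L(T_1+\Theta)}\le Cm(\rho)\le1$$
of its frozen copy. In particular it ends in $K_1$.

Steering takes time at most $T_1$ at the start of each piece. By (C$_\gamma$), it takes time at most $Cd^\gamma$ in every other round. So the total steering time $D$ satisfies
$$D\le C(1+Td^\gamma/\Theta)\le C(1+Tm(\rho))\le CTr.$$
For small $\varepsilon$ this bound is less than $T-T_1$. By induction on the rounds, the elapsed time therefore never reaches $2T$, and the estimates above hold throughout.

The actual integral of $(f,\ell)$ differs from $T(v,l)$ by at most $1+C(D+Td)\le CTr$. Multiplying by $\varepsilon$ gives (6.4).

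If $g$ is independent of $x$, do not subdivide the pieces. The fast variable follows them exactly, so $D\le nT_1$. The error in the integral is at most $1+C(D+T\rho)\le CTr$, and (6.4) follows again.

### Step 6. The upper bound

By the holding property, a fast state in $K_1$ can be kept in a fixed ball $K_2$. Let $T_2$ be the time given by (R) for $x\in X_0$ and $y\in K_2$. Assume $t\ge\varepsilon T_2$.

While the remaining slow time is at least $2h+\varepsilon T_2$, choose a minimizer $(v,l)$ in (6.3) at the current state and apply Step 5. Each such step satisfies
$$J+V(x+\Delta,t-h')\le V(x,t)+Chr,$$
and there are at most $C/h$ steps.

Next, hold the fast variable in $K_2$ until exactly $\varepsilon T_2$ remains. Let $x'$ be the slow state at that moment, and apply the control from (R) for $x'$. By (2.1), the final state is within $C\varepsilon$ of a point $(x',z)$ with $u_0(x',z)=V(x',0)$.

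These last two phases have slow duration $O(h)$ and take place in a fixed compact set. They therefore add an error $O(h)$. Summing gives $V^\varepsilon\le V+Cr$. ∎

## 7. Proof of Theorem D

The examples force a trade-off. Reversing the direction of the slow variable costs about $\varepsilon$, while staying at distance $h$ from $0$ costs about $m_\gamma(h)$ per unit time.

Take $N=1$, $M=3$, $u_0=0$, and controls $(a_1,a_2,a_3,b)\in[-1,1]^3\times[0,1]$. Let
$$f=\max(-1,\min(1,y_3)),\qquad\ell=\ell_1+\ell_2,\qquad\ell_2=|a_3|+\big||y_3|-1\big|.$$
For $\gamma=1$, take $g=(a_1,a_2,a_3)$ and $\ell_1=|x|+|y_1|+|y_2|$. For $0\le\gamma\le\frac12$, take
$$g=\big(a_1,\ \sigma(y_1)a_2+b(|y_2|+|x|),\ a_3\big),\qquad\ell_1=|a_1|+|a_2|+(1-b)+|y_1|+|y_2|,$$
where
$$\sigma(y_1)=\min(1,|y_1|^{1/\gamma-1})\ \text{ if }\gamma>0,\qquad\sigma(y_1)=\min(1,(|y_1|-2)_+)\ \text{ if }\gamma=0.$$

**The hypotheses.** The standing assumptions and (R) are clear, as is (C$_1$) when $\gamma=1$. In the other cases use $b=0$ to check (C$_\gamma$).

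For $0<\gamma\le\frac12$, join two points at distance $d\le1$ as follows. Move $y_1$ away from $0$ by $d^\gamma$, so that $\sigma\ge d^{1-\gamma}$. Correct $y_2$ in time at most $d^\gamma$, and then correct $y_1$ and $y_3$. For $\gamma=0$, move to $y_1=3$ before correcting $y_2$.

The rest points $(0,0,\pm1)$, with all controls zero, give (S1). So $V$ exists and is locally Lipschitz. At $x=0$ the same points, with $b=1$, are rest points of zero cost. Hence $\lambda(0,p)\le-|p|\le0$. Since $V_t=\lambda(x,V_x)$ almost everywhere and $\lambda$ is continuous, $V(0,1)\le0$.

**A pointwise inequality.** For small $h>0$ we construct $W\in C^1(\mathbb R^2)$, depending on $(y_1,y_2)$, with $W(0)=0$ and $|W|\le1+|y_2|$, such that
$$\ell_1+DW\cdot g\ge c\,m_\gamma(h)\,\mathbf 1_{\{|x|\ge h\}}.\tag{7.1}$$
Here $c>0$ does not depend on $h$. For $\gamma=1$, take $W=0$.

For $0<\gamma\le\frac12$, put $Z=|y_1|^{1/\gamma}+|y_2|+h$ and $W=\gamma y_2Z^{\gamma-1}$. Using $|y_1|^{1/\gamma-1}\le Z^{1-\gamma}$, we find
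$$|\partial_1W|\le1,\qquad\gamma^2Z^{\gamma-1}\le\partial_2W\le\gamma Z^{\gamma-1},\qquad\sigma\,\partial_2W\le1.$$
The same inequality gives $|y_1|\ge|y_1|^{1/\gamma}Z^{\gamma-1}$. Therefore
$$E:=|y_1|+(|y_2|+h)\partial_2W\ge\gamma^2Z^\gamma\ge\gamma^2h^\gamma.$$

For $\gamma=0$, let $\chi(y_1)=\cos^2(\pi y_1/4)$ on $[-2,2]$ and $\chi=0$ elsewhere. Put $\mu=1/\log(1+1/h)\le1$ and
$$W=\mu\,\chi(y_1)\operatorname{sgn}(y_2)\log(1+|y_2|/h).$$
Then $|W|$ and $|\partial_1W|$ are at most $\max(1,|y_2|)$. Also $\partial_2W\ge0$ and $\sigma\,\partial_2W=0$. With $E$ defined as above, $E=|y_1|+\mu\chi(y_1)\ge\mu$.

In both cases
$$\ell_1+DW\cdot g\ge(1-b)+|y_1|+b(|y_2|+|x|)\partial_2W.$$
The right side is nonnegative, and it is at least $\min(1,E)$ when $|x|\ge h$. This proves (7.1).

**The lower bound.** Take $h=\varepsilon/r_\gamma(\varepsilon)$. For small $\varepsilon$ we have $h\ge\varepsilon$ and $h\,m_\gamma(h)\ge\varepsilon$.

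Consider a trajectory from $(0,0)$ on the slow interval $[0,1]$, with an ordinary control and cost $J$. We may assume $J\le1$. Then $|y_2(t')|\le2$ for some $t'\in[\frac12,1]$. Integrating (7.1) up to $t'$ gives
$$J\ge\int_0^{1/2}\big(\ell_2+c\,m_\gamma(h)\mathbf 1_{\{|x|\ge h\}}\big)\,dt-3\varepsilon.\tag{7.2}$$

Let $I\subset[0,\frac12]$ be an interval of length $8h$, and suppose $\int_I\ell_2<\varepsilon/4$. Then $y_3$ oscillates by less than $\frac14$ on $I$, and $|y_3|\ge\frac34$ somewhere in $I$. So $x$ is monotone on $I$, with speed at least $\frac12$. Consequently $|x|\ge h$ on a subset of $I$ of measure at least $4h$.

Every interval of length $8h$ therefore contributes at least $\min(\frac14,4c)\,\varepsilon$ to the integral in (7.2). There are $\lfloor1/(16h)\rfloor$ such intervals with disjoint interiors. Hence, for small $\varepsilon$,
$$J\ge c'\varepsilon/h-3\varepsilon\ge c''r_\gamma(\varepsilon).\qquad∎$$

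## 8. Proof of Theorem E

In this section dots denote derivatives in slow time. The slow variable is $x=(s,z)$, the fast variable is $(y_1,y_2)$, and the controls are $(a_1,a_2,b)\in[-1,1]^2\times[0,1]$.

Put $R_n=3^n$. Let $k:\mathbb R\to(0,1]$ be even, Lipschitz and nonincreasing on $[0,\infty)$, with $k=e^{-2R_n}$ on $[R_{n-1}+1,R_n]$ for all $n\ge1$. Put
$$\sigma(s,y_1)=\min\{1,(|s|-e^{-|y_1|})_+\},\qquad\Gamma(s)=s|s|/4,\qquad\Lambda=10^4.$$
The problem is
$$\dot s=1,\qquad\dot z=b\,\sigma(s,y_1)+a_2,\qquad\varepsilon\dot y_1=k(y_1)a_1,\qquad\varepsilon\dot y_2=a_2,$$
$$\ell=|y_1|+|y_2|+\Lambda e^{3|y_1|}|z-\Gamma(s)|,\qquad u_0=0.$$
The standing assumptions and (TC) hold.

Fix any initial fast state and any $(s_0,z_0,t)$ with
$$-1<s_0<-\tfrac12,\qquad\tfrac12<s_0+t<1,\qquad|z_0-\Gamma(s_0)|<\delta:=10^{-5}.$$
We parametrize trajectories by $s$. Put $q=z-\varepsilon y_2$, so that $\dot q=b\sigma$.

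**Large cost along $\varepsilon=e^{-5R_n}$.** Where $|y_1|\ge R_n+1$ we have $k\le e^{-6R_n}$, so $|\dot y_1|\le e^{-R_n}$. For large $n$, every trajectory therefore satisfies $|y_1|\le R_n+2$. Hence $\Lambda e^{3|y_1|}\varepsilon\le1$, which gives
$$\ell\ge\Lambda e^{3|y_1|}|q-\Gamma|.\tag{8.1}$$
Since $y_1$ is bounded, $q$ is constant near $s=0$.

We may assume $q(0)\le0$. Otherwise apply the argument below to $-q(-s)$ and $y_1(-s)$; it uses only (8.1) and $0\le\dot q\le\sigma$.

If $q(s)<s^2/8$ on $(0,\frac12]$, the cost is at least
$$\Lambda\int_0^{1/2}\frac{s^2}8\,ds=\frac\Lambda{192}>50.$$

Otherwise there is a first $s_1\in(0,\frac12]$ with $q(s_1)=s_1^2/8$. On $(0,s_1)$ we have $\Gamma-q\ge s^2/8$. Wherever $\dot q>0$, we also have $e^{|y_1|}>1/s$ and $\dot q\le s$. Thus $e^{3|y_1|}\ge\dot q/s^4$, and the cost is at least
$$\Lambda\int_0^{s_1}\frac{\dot q}{8s^2}\,ds\ge\frac{\Lambda\,(q(s_1)-q(0))}{8s_1^2}\ge\frac\Lambda{64}>50.$$

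**Small cost along $\varepsilon=e^{-3R_n}$.** Put $h=e^{-R_n}$, so that $\varepsilon=h^3$. We first build a reference trajectory on $[-1,1]$. Take
$$y_1(s)=\min\{R_n,\log(4/|s|)\}.$$
This is admissible, because $\varepsilon|\dot y_1|\le h^2/4\le k(R_n)\le k(y_1)$. Along it, $\sigma=\frac34|s|$ for $|s|\ge4h$, and $\sigma=(|s|-h)_+$ for $|s|\le4h$.

Take $q(0)=0$, with $b=\frac23$ for $|s|>4h$ and $b=\frac89$ for $|s|\le4h$. Then $q(\pm4h)=\pm4h^2=\Gamma(\pm4h)$. So $q=\Gamma$ for $|s|\ge4h$, and $|q-\Gamma|\le4h^2$ for $|s|\le4h$.

Finally take $y_2=(\Gamma-q)/\varepsilon$, which requires $a_2=\Gamma'-\dot q\in[-1,1]$. Then $z=\Gamma$ identically, and the cost is at most
$$\int_{-1}^1\log\frac4{|s|}\,ds+8h\cdot\frac{4h^2}{\varepsilon}=2(1+\log4)+32<37.$$

It remains to join this trajectory from the given initial state. First bring the fast state to its reference value. This takes slow time $O(\varepsilon)$, costs $O(\varepsilon)$, and leaves $|z-\Gamma|\le2\delta$.

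Then follow the reference fast state, using $b=0$ or $b=1$. These controls change $z-\Gamma$ at the rates $-|s|/2$ and $|s|/4$. So we reach $z=\Gamma$ within time $32\delta$, while still $s\le-\frac14$. The additional cost is at most $\Lambda\cdot16^3\cdot2\delta\cdot32\delta<1$. Thus $V^\varepsilon\le40$ for large $n$. ∎
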